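\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{principle}{General Principle}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bK{\mathbf{K}}

\begin{document}
\title{The limits of the curvature method for the Riesz transform in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $d\ge2$ and $0<s<d$, and put $\sigma=\min(s,d-s)$. This paper concerns the Riesz transform
$$R\mu(x)=\int\frac{x-y}{|x-y|^{s+1}}\,d\mu(y)$$
and the square function
$$\mathcal S_\mu(f)(x)=\Bigl(\int_0^\infty\Bigl|\int\frac{x-y}{t^{s+1}}\varphi\Bigl(\frac{|x-y|}{t}\Bigr)f(y)\,d\mu(y)\Bigr|^2\frac{dt}{t}\Bigr)^{1/2}.$$
Here $\varphi\ge0$ is smooth, non-increasing, equal to $1$ on $[0,1)$, and supported in $[0,2)$. We show that, once $\sigma$ is large, no three-point symmetrization argument can bound the second by the first, even if it uses sums of squares. The starting point is a theorem of Jaye, Nazarov and Tolsa.

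\begin{thmA}[\cite{JNT}]
For a non-atomic locally finite measure $\mu$, the following are equivalent.

(i) Every $s$-dimensional singular integral operator with a smooth odd kernel is bounded on $L^2(\mu)$.

(ii) $\mathcal S_\mu$ is bounded on $L^2(\mu)$.

(iii) For every cube $P$,
$$\int_P\int_0^\infty\beta(x,r)^2\Bigl(\frac{\mu(P\cap B(x,r))}{r^s}\Bigr)^2\frac{dr}r\,d\mu(x)\le C\mu(P).$$
If $s\notin\mathbb Z$, then $\beta\equiv1$. If $s\in\mathbb Z$, then $\beta$ is the Jones $L^2$-coefficient of $\mu|_P$, and one also requires $\mu(B(x,r))\le Cr^s$.
\end{thmA}

The main question in the subject is whether boundedness of the Riesz transform alone can be added to this list. It can for $s<1$ \cite{MPV}, for $s=1$ in the plane \cite{AT}, for $s>d-1$ \cite{JNRT}, and for $s=d-1$ \cite{DT}. For Ahlfors--David regular measures this is the David--Semmes problem. It was solved in \cite{MMV} for $s=1$ and in \cite{NToV} for $s=d-1$, and a solution for the remaining integers appears in the preprint \cite{O}. See \cite{T} for a survey.

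The proof of Theorem A bounds the energies in (iii) by $\int\mathcal S_\mu(1)^2d\mu$. For general measures the natural target is therefore the inequality
\begin{equation}\label{target}
\int\mathcal S_\mu(1)^2\,d\mu\le C\int|R\mu|^2\,d\mu ,
\end{equation}
for $\mu$ with a continuous, compactly supported density.

\subsection{The curvature method}
Both sides of \eqref{target} have the form $\iiint Q(y-x,z-x)\,d\mu(x)\,d\mu(y)\,d\mu(z)$. For the right and left sides respectively, $Q$ is
$$\bR(y,z)=\frac{y\cdot z}{|y|^{s+1}|z|^{s+1}},\qquad
\bS(y,z)=\int_0^\infty\frac{y\cdot z}{t^{2s+2}}\varphi\Bigl(\frac{|y|}t\Bigr)\varphi\Bigl(\frac{|z|}t\Bigr)\frac{dt}t .$$
Such an integral depends only on the symmetrization
$$Q^\circ(y,z)=Q(y,z)+Q(z-y,-y)+Q(-z,y-z),$$
which is a sum over the three vertices of the triangle $0,y,z$. Write $\ell$ and $L$ for the shortest and longest sides of this triangle.

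When $s=1$, $\bR^\circ$ is half the square of the Menger curvature \cite{Me}. When $s<1$, it is comparable to $L^{-2s}$ \cite{P}, so $\bS^\circ\le C\bR^\circ$ and \eqref{target} follows. When $s>1$, it changes sign, and Farag \cite{F} showed that the Riesz kernels of integer dimension greater than one yield no positive analogue of the curvature.

\subsection{Sums of squares}
A change of sign rules out only pointwise arguments. There is a second source of positivity, familiar from the three-point bounds of Bachoc--Vallentin \cite{BV} and Cohn--Woo \cite{CW}.

By a \emph{kernel} we mean a real measurable function with $Q(y,z)=Q(z,y)$ and
\begin{equation}\label{size}
|Q(y,z)|\le C\,\ell^{-\kappa}L^{\kappa-2s}\quad\text{for some }0\le\kappa<d .
\end{equation}
This permits any integrable power singularity at degenerate triangles. A kernel is \emph{positive definite} if $\iint Q(y,z)f(y)f(z)\,dy\,dz\ge0$ for all real $f\in C_c(\R^d)$. It is \emph{invariant} if $Q(tUy,tUz)=t^{-2s}Q(y,z)$ for all $t>0$ and $U\in O(d)$. Both $\bR$ and $\bS$ are invariant and positive definite.

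The triple integral of a positive definite kernel is non-negative, whatever the sign of $Q^\circ$. So \eqref{target} would follow from a positive definite $Q$ with
\begin{equation}\label{cert}
(\bS+Q)^\circ\le C\,\bR^\circ\quad\text{almost everywhere}.
\end{equation}
This leaves a great deal of freedom, because the kernels with $Q^\circ=0$ form an infinite-dimensional space. The curvature method is the case $Q=0$.

\subsection{Statement of results}
In high dimensions, the Riesz energy can be written as a sum of squares plus a pointwise non-negative term only in the way that defines it.

\begin{thm}\label{thm1}
Suppose that $\min(s,d-s)\ge1000$. If $Q$ is an invariant positive definite kernel with $Q^\circ\le\bR^\circ$ almost everywhere, then $Q=\bR$ almost everywhere. Moreover, \eqref{cert} fails for every constant $C$ and every positive definite kernel $Q$, invariant or not.
\end{thm}

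Adding Riesz transforms of bounded order does not help.

\begin{thm}\label{thm2}
For every odd $N$ there is $\sigma_N$ with the following property. Suppose that $\min(s,d-s)\ge\sigma_N$. Let $K_i(x)=P_i(x/|x|)\,|x|^{-s}$, where $P_1,P_2,\dots$ are finitely many real odd polynomials of degree at most $N$, and set $\bK(y,z)=\sum_iK_i(y)K_i(z)$. Then no positive definite kernel $Q$ satisfies $(\bS+Q)^\circ\le\bK^\circ$ almost everywhere.
\end{thm}

Both results hold for integer and non-integer $s$ alike.

\subsection{What is left open}
These theorems fall short of the main question: we neither prove nor disprove \eqref{target}. They make no claim for small $\sigma$, and the number $1000$ has not been optimized.

What we construct is a positive function $G$ on triangles that pairs non-negatively with $Q^\circ$ for every invariant positive definite $Q$. It pairs to zero with $\bR^\circ$ and positively with $\bS^\circ$. It is not the triple correlation of a measure. A proof of \eqref{target} in all dimensions must therefore use a property of measures that $G$ lacks. The idea of refuting a class of proofs with a false correlation function comes from lower bounds for sum-of-squares proofs, as in \cite{Gr}.

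\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $(a)_m=a(a+1)\cdots(a+m-1)$, and $F(a,b;c;x)=\sum_m\frac{(a)_m(b)_m}{m!\,(c)_m}x^m$.
\item $d\xi$ is normalized surface measure on the unit sphere. $Z_k(\xi\cdot\xi')=\sum_YY(\xi)Y(\xi')$, where $Y$ runs over a real orthonormal basis of the spherical harmonics of degree $k$.
\item For $\omega\in\R$, we put $u(\omega)=\min(1,\omega^2)$.
\item Triangles are non-degenerate and are taken up to similarity. To the $i$-th vertex we attach its angle $\theta_i$ and the logarithm $\tau_i$ of the ratio of the two adjacent sides. The sign of $\tau_i$ will never matter.
\end{itemize}

\subsection{Averaging}
\begin{lem}\label{avg}
Let $\bK$ be a kernel that is homogeneous of degree $-2s$, and let $\overline{\bK}$ be its average over $O(d)$. If $(\bS+Q)^\circ\le\bK^\circ$ for some positive definite kernel $Q$, then $(\bS+\overline Q)^\circ\le\overline{\bK}^\circ$ for some invariant positive definite kernel $\overline Q$.
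\end{lem}

\begin{proof}
The kernels
$$Q_T(y,z)=\frac1{2T}\int_{-T}^T\int_{O(d)}e^{2st}Q(e^tUy,e^tUz)\,dU\,dt$$
are positive definite, satisfy $(\bS+Q_T)^\circ\le\overline{\bK}^\circ$, and obey \eqref{size} uniformly in $T$. The majorant $W=\ell^{-\kappa}L^{\kappa-2s}$ is locally integrable on $\R^{2d}$, since $\kappa<d$ and $s<d$.

Let $\overline Q/W$ be a weak$^*$ limit point of $Q_T/W$ in $L^\infty$ as $T\to\infty$. Positive definiteness and the inequality pass to the limit, because both can be tested on bounded functions of compact support. A fixed dilation changes $Q_T$ by $O(W/T)$. So $\overline Q$ is invariant after a change on a null set.
\end{proof}

\subsection{The spectral measures of a kernel}
Let $Q$ be invariant and positive definite. Set
$$q_k(t)=\iint Q(e^{t/2}\xi,e^{-t/2}\xi')\,Z_k(\xi\cdot\xi')\,d\xi\,d\xi'.$$
This function is real, even and locally integrable. By \eqref{size}, it is $O(e^{(\kappa-s)|t|})$ at infinity.

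Testing $Q$ on functions $f(|y|)Y(y/|y|)$ and summing over $Y$ shows that $q_k$ is a positive definite distribution. By the Bochner--Schwartz theorem, $q_k(t)=\int e^{i\omega t}d\nu_k(\omega)$ for an even tempered measure $\nu_k\ge0$. We call the $\nu_k$ the \emph{spectral measures} of $Q$. They determine $Q$, by completeness of the spherical harmonics.

We need them in three cases.
\begin{itemize}
\item For $\bR$, the measure $\nu_1$ is a point mass at $0$ and the others vanish.
\item For the average $\overline{\bK}$ of the kernel in Theorem \ref{thm2}, $\nu_k$ is a multiple of $\delta_0$ when $k\le N$ is odd, and vanishes otherwise.
\item For $\bS$, the function $q_1$ is a positive multiple of the autocorrelation of $\psi(t)=e^{(s+1)t}\varphi(e^t)$. So $\nu_1=c|\widehat\psi|^2d\omega$ is non-zero and has no atoms.
\end{itemize}

\subsection{Gaussians associated to triangles}
For a triangle $\Delta$, define
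$$G_\Delta=\exp\Bigl(-\tfrac12\bigl[\cot\theta_1|x_2-x_3|^2+\cot\theta_2|x_3-x_1|^2+\cot\theta_3|x_1-x_2|^2\bigr]\Bigr).$$
In the variables $y=x_2-x_1$ and $z=x_3-x_1$, the law of sines gives $G_\Delta=G_{\theta_1,\tau_1}$, where
$$G_{\theta,\tau}(y,z)=\exp\Bigl(-\frac{e^\tau|y|^2+e^{-\tau}|z|^2-2\cos\theta\;y\cdot z}{2\sin\theta}\Bigr).$$
Changing the base vertex is a volume preserving linear change of variables. Hence, for any kernel $Q$,
\begin{equation}\label{threev}
\iint Q^\circ G_\Delta\,dy\,dz=\sum_{i=1}^3\iint Q\,G_{\theta_i,\tau_i}\,dy\,dz .
\end{equation}

For $k\ge0$, $\omega\in\R$ and $|\rho|<1$, define the \emph{block}
\begin{equation}\label{block}
B_{k,\omega}(\rho)=\rho^k(1-\rho^2)^{a/2}F\Bigl(\frac{a+k+i\omega}2,\frac{a+k-i\omega}2;\frac d2+k;\rho^2\Bigr),
\end{equation}
where $a=d-s$. Euler's transformation
$$F(\alpha,\beta;\gamma;x)=(1-x)^{\gamma-\alpha-\beta}F(\gamma-\alpha,\gamma-\beta;\gamma;x)$$
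shows that \eqref{block} also holds with $a=s$. This is why our hypotheses involve only $\sigma$. In both forms, the series $F$ has positive coefficients.

\begin{lem}\label{pair}
There are positive functions $w_k$ such that, for every invariant positive definite kernel $Q$,
$$\iint Q\,G_{\theta,\tau}\,dy\,dz=\sum_{k\ge0}\int B_{k,\omega}(\cos\theta)\cos(\omega\tau)\,w_k(\omega)\,d\nu_k(\omega).$$
The right hand side converges absolutely, uniformly for $\theta$ in compact subsets of $(0,\pi)$.
\end{lem}

\begin{proof}
Write $y=e^v\xi$ and $z=e^{v'}\xi'$. Expand the factor $\exp(\cot\theta\;y\cdot z)$ by the classical formula
$$e^{t\,\xi\cdot\xi'}=\Gamma(\tfrac d2)\sum_{k,m\ge0}\frac{(t/2)^{k+2m}}{m!\,\Gamma(\frac d2+k+m)}Z_k(\xi\cdot\xi'),$$
grouping terms by the power $p=k+2m$. The partial sums are dominated by $\exp(|\cot\theta||y||z|)$, so we may integrate term by term. Up to a constant depending on $d$, the $(k,m)$ term is
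$$\frac{(\frac12\cot\theta)^p}{m!\,\Gamma(\frac d2+k+m)}\iint q_k(v-v')f_+(v)f_-(v')\,dv\,dv',$$
where
$$f_\pm(v)=\exp\Bigl((d-s+p)v-\frac{e^{2v\pm\tau}}{2\sin\theta}\Bigr).$$

The correlation of $f_+$ and $f_-$ is a Schwartz function that is $O(e^{-(d-s)|t|})$. Since $\kappa<d$, its smooth truncations converge both in the Schwartz class and in $L^1(|q_k|\,dt)$. We may therefore pass to $\nu_k$. We have
$$\int f_\pm(v)e^{i\omega v}dv=\tfrac12\,(2e^{\mp\tau}\sin\theta)^{(d-s+p+i\omega)/2}\,\Gamma\Bigl(\frac{d-s+p+i\omega}2\Bigr),$$
so the double integral equals
$$\tfrac14(2\sin\theta)^{d-s+p}\int\cos(\omega\tau)\Bigl|\Gamma\Bigl(\frac{d-s+p+i\omega}2\Bigr)\Bigr|^2d\nu_k(\omega).$$

If $\tau=0$ and $\cos\theta>0$, all terms are non-negative and their sum is finite. These terms majorize the general case, which gives the asserted convergence. Summing over $m$ yields the formula, with $w_k(\omega)=c\,|\Gamma(\frac{d-s+k+i\omega}2)|^2/\Gamma(\frac d2+k)$.
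\end{proof}

\subsection{Estimates for the blocks}
Clearly $B_{k,\omega}(-\rho)=(-1)^kB_{k,\omega}(\rho)$, and $B_{k,\omega}(\rho)>0$ for $\rho>0$. The next lemma is proved in Section \ref{blocksec}.

\begin{lem}\label{blocks}
Let $\sigma\ge2$. For $\rho=\cos\theta\in(0,1)$, the following hold.
\begin{enumerate}
\item $(1-\rho^2)^{-\sigma/2}B_{k,\omega}(\rho)$ is non-decreasing in $\rho$.
\item $\rho^{-k}B_{k,\omega}(\rho)/B_{0,0}(\rho)$ is non-decreasing in $\rho$.
\item $B_{k,0}(\rho)\le B_{k,\omega}(\rho)\le e^{\omega^2}B_{k,0}(\rho)$.
\item $B_{k,0}(\rho)\le3^kB_{0,0}(\rho)$, and $B_{0,0}(\rho)\le\bigl(\frac{2\sin\theta}{1+\sin\theta}\bigr)^{\sigma-1}$.
\item $(1-\rho^2)^{\sigma/2}\le\rho^{-k}B_{k,0}(\rho)\le(1-\rho^2)^{-k/2}$.
\end{enumerate}
\end{lem}

\section{The basic scheme}

Let $\Pi$ be a non-zero finite positive measure on a compact set of triangles. Define
$$G_\Pi=\int G_\Delta\,d\Pi(\Delta),\qquad
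\Lambda_\Pi(k,\omega)=\int\sum_{i=1}^3B_{k,\omega}(\cos\theta_i)\cos(\omega\tau_i)\,d\Pi(\Delta).$$
We call the $i$-th summand the \emph{contribution} of the $i$-th vertex. The function $G_\Pi$ is strictly positive. Combining \eqref{threev} with Lemma \ref{pair} gives the following.

\begin{principle}
For every invariant positive definite kernel $Q$,
\begin{equation}\label{gp}
\iint Q^\circ G_\Pi\,dy\,dz=\sum_{k\ge0}\int\Lambda_\Pi(k,\omega)\,w_k(\omega)\,d\nu_k(\omega).
\end{equation}
\end{principle}

Both theorems thus reduce to a statement about plane triangles.

\begin{prop}\label{main}
For every odd $N$ there is $\sigma_N$, with $\sigma_1=1000$, such that the following holds. If $\sigma\ge\sigma_N$, then some $\Pi$ satisfies $\Lambda_\Pi(k,0)=0$ for all odd $k\le N$, and $\Lambda_\Pi(k,\omega)>0$ for all other pairs $(k,\omega)$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}, given Proposition \ref{main}]
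Suppose that $(\bS+Q)^\circ\le\bK^\circ$, with $\bK$ as in Theorem \ref{thm2}. By Lemma \ref{avg}, $(\bS+\overline Q)^\circ\le\overline{\bK}^\circ$. Integrate this against $G_\Pi$ and use \eqref{gp}. The right hand side gives $0$, the kernel $\overline Q$ gives a non-negative number, and $\bS$ gives a strictly positive one. This contradiction proves Theorem \ref{thm2}. With $N=1$ and $\bK=C\bR$, it also proves the last assertion of Theorem \ref{thm1}.

Now let $N=1$, and let $Q$ be invariant and positive definite with $Q^\circ\le\bR^\circ$. Then
$$0\le\iint Q^\circ G_\Pi\le\iint\bR^\circ G_\Pi=0 .$$
By \eqref{gp}, the spectral measures of $Q$ live on the single point $(k,\omega)=(1,0)$, so $Q=c\bR$. Since $G_\Pi>0$, we also get $Q^\circ=\bR^\circ$. As $\bR^\circ>0$ near equilateral triangles, $c=1$.
\end{proof}

The construction rests on item (4) of Lemma \ref{blocks}. For large $\sigma$, a vertex makes an exponentially small contribution to the low blocks unless its angle is close to $\pi/2$. A nearly right triangle thus acts almost as a single vertex, and the sign of $\cos\theta$ at that vertex is ours to choose. The other two vertices do dominate in the high blocks. The next section deals with them.

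\section{Nearly right triangles}

From now on $\sigma\ge1000$, and we set
$$\eps=\frac1\sigma,\qquad\lambda=0.961^{\sigma-1},\qquad H(k,\omega)=\frac{B_{k,\omega}(1/2)}{B_{0,0}(1/2)} .$$
Let $\Delta(\rho,\tau)$ be the triangle with sides $e^{\tau/2}$ and $e^{-\tau/2}$ meeting at an angle of cosine $\rho$. We call that vertex the \emph{apex}, and the other two the \emph{base vertices}. The triangle is \emph{nearly right} if $|\rho|\le\eps$ and $|\tau|\le\eps$.

\begin{lem}[Absorption]\label{absorb}
There is a positive measure $\Pi_*$, supported on two triangles, with the following property. Let $\Pi$ be any positive measure of mass at most $1$ on nearly right triangles. Let $E(k,\omega)$ be the total contribution of the base vertices of $\Pi$ and of all vertices of $\Pi_*$. Then, for all $k$ and $\omega$,
\begin{enumerate}
\item[(a)] $E(k,\omega)\ge\lambda H(k,\omega)>0$;
\item[(b)] $E(k,0)\le208\cdot3^k\lambda$;
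\item[(c)] $E(k,\omega)\ge(1-u(\omega))\,E(k,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The base angles $\theta'$ of a nearly right triangle are acute, and
$$\sin^2\theta'=\frac{e^{\pm\tau}(1-\rho^2)}{2\cosh\tau-2\rho}\in\bigl[\tfrac12e^{-3\eps},\tfrac12e^{3\eps}\bigr].$$
Let $\theta_*$ be the acute angle with $\sin^2\theta_*=\frac12e^{-3\eps}$. The isosceles triangle $\Delta(\cos\theta_*,0)$ has base angle $\theta_{**}=(\pi-\theta_*)/2$. Since $\cos\theta_*\le0.7082$ and $\theta_*<\pi/4$, we have $\sin\theta_{**}\le0.9242$ and $\cos\theta_{**}<1/2$. By item (4) of Lemma \ref{blocks},
\begin{equation}\label{small}
B_{0,0}(\cos\theta)\le\lambda\quad\text{for }\theta=\theta',\ \theta_*,\ \theta_{**}.
\end{equation}

Let $\Pi_*$ give mass $41$ to $\Delta(\cos\theta_*,0)$, and mass $83\lambda/(3B_{0,0}(1/2))$ to the equilateral triangle. The equilateral triangle then contributes exactly $83\lambda H(k,\omega)$.

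To prove (a), use item (1) of Lemma \ref{blocks} to get
$$B_{k,\omega}(\cos\theta')\le\Bigl(\frac{\sin^2\theta'}{\sin^2\theta_*}\Bigr)^{\sigma/2}B_{k,\omega}(\cos\theta_*)\le e^3B_{k,\omega}(\cos\theta_*).$$
The apex of the isosceles triangle contributes $41B_{k,\omega}(\cos\theta_*)$. Since $2e^3<41$, this outweighs the base vertices of $\Pi$.

By item (2) and \eqref{small}, $B_{k,\omega}(\cos\theta_{**})\le\lambda H(k,\omega)$. So the base vertices of the isosceles triangle contribute at least $-82\lambda H(k,\omega)$. Adding the equilateral contribution proves (a).

Item (4) and \eqref{small} give $E(k,0)\le(2+123+83)\,3^k\lambda$, which is (b).

For $|\omega|\ge1$, (c) follows from (a). For $|\omega|<1$, note that every vertex counted in $E$ is acute and has $|\tau_i|\le1$. By item (3), its contribution is at least $(1-\omega^2)B_{k,0}(\cos\theta_i)$. Summing proves (c).
\end{proof}

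\section{The construction: the proof of Proposition \ref{main}}

Write $N=2n-1$, and set $\rho_j=j\eps/n$ for $1\le j\le n$. Let $d\gamma(\tau)=\eps^{-2}(\eps-|\tau|)_+d\tau$. This is a probability measure, and
$$b(\omega):=\int\cos(\omega\tau)\,d\gamma(\tau)=\Bigl(\frac{\sin(\eps\omega/2)}{\eps\omega/2}\Bigr)^2\ge0 .$$
We have $0\le\frac{\sin t}t\le1-\frac{t^2}{\pi^2}$ for $|t|\le\pi$, and $|\frac{\sin t}t|\le\frac1\pi$ otherwise. Hence
\begin{equation}\label{bgap}
1-b(\omega)\ge\frac{\eps^2}{40}\,u(\omega).
\end{equation}

For $x\in[-1,1]^n$, define
$$\Pi_x=\frac1{3n}\sum_{j=1}^n\Bigl[\int\delta_{\Delta(-\rho_j,\tau)}\,d\gamma(\tau)+(1-x_j)\,\delta_{\Delta(\rho_j,0)}\Bigr].$$
This is a positive measure of mass at most $1$ on nearly right triangles. Let $E_x$ be the function that Lemma \ref{absorb} associates to it. For $\Pi=\Pi_x+\Pi_*$, we have
\begin{equation}\label{Lam}
\Lambda_\Pi(k,\omega)=\frac1{3n}\sum_{j=1}^n\bigl(1-x_j+(-1)^kb(\omega)\bigr)B_{k,\omega}(\rho_j)+E_x(k,\omega).
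\end{equation}

\subsection{The choice of $x$}
Since $b(0)=1$, the required vanishing is the system
\begin{equation}\label{system}
\frac1{3n}\sum_{j=1}^nx_jB_{k,0}(\rho_j)=E_x(k,0),\qquad k=1,3,\dots,N .
\end{equation}
By item (5) of Lemma \ref{blocks}, $\eps^{-k}B_{k,0}(\rho_j)=(j/n)^k(1+O_N(\eps))$, uniformly in $d$. The matrix $((j/n)^k)$, with $k$ odd, is a Vandermonde matrix in the numbers $(j/n)^2$ times a diagonal matrix, so it is invertible. Hence, for large $\sigma$, the matrix $(\eps^{-k}B_{k,0}(\rho_j))$ has an inverse bounded in terms of $N$.

Solving for the left hand side turns \eqref{system} into a fixed point equation $x=\Phi(x)$, with $\Phi$ continuous on $[-1,1]^n$. By Lemma \ref{absorb}(b),
$$\|\Phi(x)\|_\infty\le\eta:=C_N\,\eps^{-N}\lambda$$
for some $C_N$ depending only on $N$. Choose $\sigma_N$ so large that, for $\sigma\ge\sigma_N$, we also have
\begin{equation}\label{params}
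2^{N+2}C_N\,\eps^2\le1\qquad\text{and}\qquad80\,\eta<\eps^2 .
\end{equation}
Then $\eta<1$, and Brouwer's theorem gives a solution of \eqref{system} with $\|x\|_\infty\le\eta$. Fix it, and write $E=E_x$.

When $N=1$, the matrix is the single number $\eps^{-1}B_{1,0}(\eps)\ge0.99$, so we may take $C_1=2000$. The first condition in \eqref{params} then holds for $\sigma\ge1000$. The second reads
$$160000\,\sigma^3\,0.961^{\sigma-1}<1 .$$
Its left hand side is below $10^{-2}$ at $\sigma=1000$ and decreases from there on. So $\sigma_1=1000$ is admissible.

It remains to check that $\Lambda_\Pi$ is positive at all other pairs.

\subsection{Even $k$}
Every term of the sum in \eqref{Lam} is non-negative, and $E>0$.

\subsection{Odd $k>N$}
Here $k\ge N+2$. Items (2) and (5) of Lemma \ref{blocks} give
$$B_{k,\omega}(\rho_j)\le(2\rho_j)^kB_{0,0}(\rho_j)H(k,\omega)\le(2\eps)^{N+2}H(k,\omega).$$
Using $b\le1$, Lemma \ref{absorb}(a) and \eqref{params}, we obtain
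$$\Lambda_\Pi(k,\omega)\ge\Bigl(\lambda-\frac\eta3(2\eps)^{N+2}\Bigr)H(k,\omega)\ge\frac{2\lambda}3H(k,\omega)>0 .$$

\subsection{Odd $k\le N$ and $\omega\ne0$}
Write $u=u(\omega)$ and $\Sigma=\frac1{3n}\sum_jB_{k,\omega}(\rho_j)>0$. By item (3) of Lemma \ref{blocks},
$$0\le B_{k,\omega}(\rho_j)-B_{k,0}(\rho_j)\le u\,B_{k,\omega}(\rho_j).$$
Together with \eqref{system}, this yields
$$\frac1{3n}\sum_jx_jB_{k,\omega}(\rho_j)\le E(k,0)+\eta u\Sigma\qquad\text{and}\qquad E(k,0)\le\eta\Sigma .$$
Insert these bounds and Lemma \ref{absorb}(c) into \eqref{Lam}. Then \eqref{bgap} and \eqref{params} give
\begin{align*}
\Lambda_\Pi(k,\omega)&\ge(1-b(\omega))\Sigma-E(k,0)-\eta u\Sigma+(1-u)E(k,0)\\
&\ge\Bigl(\frac{\eps^2}{40}-2\eta\Bigr)u\Sigma>0 .
\end{align*}
Proposition \ref{main} is proved. \qed

\section{The proof of Lemma \ref{blocks}}\label{blocksec}

By \eqref{block}, for either $a=\sigma$ or $a=d-\sigma$,
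$$B_{k,\omega}(\rho)=\rho^k(1-\rho^2)^{a/2}\sum_{m\ge0}c_m(k,\omega)\rho^{2m},\qquad
c_m(k,\omega)=\frac{\bigl|(\frac{a+k+i\omega}2)_m\bigr|^2}{m!\,(\frac d2+k)_m}.$$
We take $a=\sigma$ unless stated otherwise. Item (1) is immediate.

For item (2), put $r_m=c_m(k,\omega)/c_m(0,0)$. Then
$$\frac{r_{m+1}}{r_m}=\frac{(\sigma+k+2m)^2+\omega^2}{(\sigma+2m)^2}\cdot\frac{d+2m}{d+2k+2m}\ge\frac{1+\frac{2k}{\sigma+2m}}{1+\frac{2k}{d+2m}}\ge1 .$$
If two power series with positive coefficients have a non-decreasing ratio of coefficients, then their quotient is non-decreasing. (Differentiate the quotient and pair the terms of the resulting double sum.) This proves item (2).

Item (3) follows from
$$1\le\frac{c_m(k,\omega)}{c_m(k,0)}=\prod_{i<m}\Bigl(1+\frac{\omega^2}{(\sigma+k+2i)^2}\Bigr)\le e^{\omega^2},$$
which holds because $\sum_{i\ge0}(2+2i)^{-2}<1$.

For the first part of item (4), take $a=d-\sigma\ge d/2$. Put $g=(a+k)/2$ and $h=d/2+k$, so that $1\le g\le h\le2g$. Then
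\begin{align*}
\frac{c_m(k+1,0)}{c_m(k,0)}&=\frac h{h+m}\cdot\frac{g+m}g\prod_{i<m}\Bigl(1+\frac1{4(g+i)(g+i+1)}\Bigr)\\
&\le\frac hg\,e^{1/(4g)}\le3 .
\end{align*}
Hence $B_{k+1,0}\le3B_{k,0}$, and the claim follows by induction.

For the second part, return to $a=\sigma\le d/2$. Compare coefficients, and use the closed form \cite[15.4.18]{DLMF}:
\begin{align*}
F\Bigl(\frac\sigma2,\frac\sigma2;\frac d2;\cos^2\theta\Bigr)&\le F\Bigl(\frac\sigma2,\frac{\sigma+1}2;\sigma;\cos^2\theta\Bigr)\\
&=\frac1{\sin\theta}\Bigl(\frac2{1+\sin\theta}\Bigr)^{\sigma-1}.
\end{align*}
Multiplying by $\sin^\sigma\theta$ gives the stated bound.

Finally, $\frac{\sigma+k}2\le\frac d2+k$, so $c_m(k,0)\le(\frac{\sigma+k}2)_m/m!$. Therefore
$$1\le\sum_mc_m(k,0)\rho^{2m}\le(1-\rho^2)^{-(\sigma+k)/2},$$
which is item (5). \qed

\end{document}
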